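\documentclass[reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,cite}
\usepackage[margin=1.1in]{geometry}

\newcommand{\grp}{\mathscr G}
\newcommand{\units}{\mathscr G^{(0)}}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\dom}{\boldsymbol d}
\newcommand{\ran}{\boldsymbol r}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Orb}{Orb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the Effros--Hahn theorem for groupoid algebras]{A short proof of the Effros--Hahn theorem for groupoid algebras with coefficients in a sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
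We give a short, self-contained proof of the Effros--Hahn theorem of de~Castro, Gon\c{c}alves and Steinberg for ample groupoid algebras with coefficients in a sheaf of rings. The theorem says that every ideal is an intersection of annihilators of induced modules, that one induced module suffices for a primitive ideal, and that the inducing module can be chosen simple when the isotropy skew group rings are left max. The proof places the algebra in a larger convolution ring, in which every point of the unit space gives an idempotent. It uses neither the disintegration theorem nor coordinates on induced modules.
\end{abstract}

\maketitle

\section{Introduction}

Gon\c{c}alves and Steinberg \cite{GS} attached a convolution ring $\Gamma_c(\grp,\OO)$ to every ample groupoid $\grp$ and every $\grp$-sheaf of rings $\OO$. These rings include the Steinberg algebras and the skew inverse semigroup rings of spectral actions, so a description of their ideals applies to both families. De~Castro, Gon\c{c}alves and Steinberg \cite{CGS} gave such a description in terms of modules induced from isotropy. The purpose of this note is to prove their theorem, in the same generality, by a short calculation with idempotents.

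The subject begins with the conjecture of Effros and Hahn \cite{EH} that the primitive ideals of a transformation group C*-algebra of an amenable group are induced from isotropy groups. Dokuchaev and Exel \cite{DE} found an algebraic counterpart for partial crossed products, and Demeneghi \cite{Dem} extended it to Steinberg algebras over a field. Steinberg \cite{St21} then gave a much shorter proof, valid over any commutative ring, and added results on primitive ideals. His method is the one adapted to sheaf coefficients in \cite{CGS}. Versions for twisted Steinberg algebras and regular inclusions are due to Dokuchaev, Exel and Pinedo \cite{DEP}. Recently, Otero S\'anchez \cite{OS} showed that, without some hypothesis on the isotropy rings, a primitive ideal need not be induced from a simple module.

The proofs in \cite{St21,CGS} have two ingredients. The first is the disintegration theorem \cite{St14,GS}, an equivalence between the category of modules and a category of equivariant sheaves. The second is a matrix description of induced modules, relative to a choice of arrows along an orbit. Each annihilator is then found by comparing matrix entries with the action on sections of a sheaf.

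We use neither ingredient. Instead, we regard $R=\Gamma_c(\grp,\OO)$ as a subring of the ring of all functions, continuous or not, that have finite support on each source fiber and each range fiber. The point mass $e_x$ at a unit $x$ is an idempotent of this ring, the isotropy skew group ring is $e_xRe_x$, and induction is the tensor product with $Re_x$. For an ideal $J$ of $R$ and an $e_xRe_x$-submodule $N$ of $e_xR$, a few lines give
\[
J\cdot\Ind_x(e_xR/N)=0\quad\Longleftrightarrow\quad e_xJ\subseteq N.
\]
The descriptions of ideals and of primitive ideals follow at once from this and from the elementary fact that a left ideal $L$ is determined by the sets $e_xL$.

Several ideas in the argument are borrowed. Induction from a corner $eAe$ of a ring $A$ is classical, see \cite[Section~6.2]{Green}. For Steinberg algebras, the induction functor and the fact that it preserves simplicity come from \cite{St10}. Dokuchaev and Exel \cite[Section~4]{DE} characterized an induced ideal as the largest ideal whose restriction to the isotropy lies in a given ideal, and the first step in the proof of Proposition~\ref{p:ann} is a form of this. The way we exploit simplicity and the left max hypothesis is that of \cite{St21}, translated into the language of left ideals. Convolution of functions with finite support on range fibers also appears in \cite[Section~3]{St26}, where it serves to define crossed products. Our contribution is to carry out the whole proof inside such a ring, which removes the need for disintegration and for the matrix computations.

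The note is organized as follows. Section~\ref{s:background} contains the definitions, which are all that the proofs take from the literature. In Section~\ref{s:induced} we compute annihilators of induced modules and describe arbitrary ideals in Theorem~\ref{t:ideals}. In Section~\ref{s:applications} we treat primitive ideals in Theorem~\ref{t:primitive} and simple modules in Theorem~\ref{t:simple}, and we deduce the Effros--Hahn theorem, Theorem~\ref{t:EH}. These four results contain, respectively, Theorems~3.5, 4.1, 4.2 and~4.3 of \cite{CGS}, in the numbering of the arXiv version.

\section{Background}\label{s:background}

Ideals are two-sided and modules are left modules unless we say otherwise. Modules over unital rings are unital. A product of subsets of a ring or module stands for the additive subgroup generated by the corresponding products of elements. A module $M$ over a ring $A$ is \emph{unitary} if $AM=M$, and \emph{simple} if $AM\neq 0$ and its only submodules are $0$ and $M$. The annihilators of simple modules are the \emph{primitive} ideals.

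\subsection{Groupoids and sheaves}

Throughout, $\grp$ is an \emph{ample groupoid}. This means that its source and range maps $\dom,\ran$ are local homeomorphisms and that its unit space $\units$ is Hausdorff, with a basis of compact open sets. We do not assume that $\grp$ is Hausdorff or second countable. A subset on which $\dom$ and $\ran$ are injective is a \emph{bisection}. The compact open bisections form a basis of $\grp$, and $\units$ is open in $\grp$. For $x\in\units$ we write $\grp_x^x=\dom\inv(x)\cap\ran\inv(x)$ and $\Orb(x)=\ran(\dom\inv(x))$.

We also fix a \emph{$\grp$-sheaf of rings} $\OO$, that is, a sheaf of unital rings on $\units$ with a continuous action of $\grp$ by ring isomorphisms $\alpha_\gamma\colon\OO_{\dom(\gamma)}\to\OO_{\ran(\gamma)}$ between stalks. The stalks need not be commutative. A \emph{$\grp$-sheaf of $\OO$-modules} is a sheaf $\MM$ of $\OO$-modules with a continuous action of $\grp$ by additive maps $\beta_\gamma\colon\MM_{\dom(\gamma)}\to\MM_{\ran(\gamma)}$ such that $\beta_\gamma(av)=\alpha_\gamma(a)\beta_\gamma(v)$.

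As in any sheaf of abelian groups, each element of the stalk at $x$ is the value of a continuous section defined near $x$, and a continuous section that vanishes at $x$ vanishes near $x$.

\subsection{Convolution algebras with coefficients in a sheaf}

By a \emph{function on $\grp$} we always mean a map $f$ with $f(\gamma)\in\OO_{\ran(\gamma)}$ for all $\gamma\in\grp$. Its \emph{support} is the set of arrows where it is non-zero. Functions are added pointwise and, when the sums are finite, multiplied by the rule
\begin{equation}\label{eq:conv}
(fg)(\gamma)=\sum_{\eta\rho=\gamma}f(\eta)\,\alpha_\eta(g(\rho)).
\end{equation}
For any subset $U\subseteq\grp$, let $\chi_U$ be the function equal to $1$ on $U$ and to $0$ elsewhere. If $U$ is a compact open bisection and $s$ is a continuous section of $\OO$ over $\ran(U)$, let $s\chi_U$ be equal to $s\circ\ran$ on $U$ and to $0$ elsewhere. The finite sums of the functions $s\chi_U$ form the ring
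\[
R=\Gamma_c(\grp,\OO)
\]
of \cite{GS}. Every $f\in R$ satisfies $\chi_Cf=f=f\chi_C$ for some compact open $C\subseteq\units$. Hence $RL=L$ for each left ideal $L$, and $JR=J$ for each ideal $J$.

If $\MM$ is a $\grp$-sheaf of $\OO$-modules, its compactly supported continuous sections over $\units$ form a unitary $R$-module $\Gamma_c(\grp,\MM)$, with action
\begin{equation}\label{eq:sections}
(fm)(y)=\sum_{\ran(\gamma)=y}f(\gamma)\,\beta_\gamma\bigl(m(\dom(\gamma))\bigr).
\end{equation}

\subsection{Isotropy skew group rings}

For $a\in\OO_{\ran(\gamma)}$, let $a\delta_\gamma$ be the function with value $a$ at $\gamma$ and $0$ elsewhere. If $\gamma$ and $\eta$ are composable, then $(a\delta_\gamma)(b\delta_\eta)=a\alpha_\gamma(b)\delta_{\gamma\eta}$. Thus the functions with finite support contained in $\grp_x^x$ form the \emph{isotropy skew group ring} $B_x=\OO_x\rtimes\grp_x^x$. The functions with finite support contained in $\dom\inv(x)$ form an $R$-$B_x$-bimodule $\mathcal L_x$ under convolution, as will be clear from \eqref{eq:corner}. Following \cite{CGS}, the module \emph{induced} from a $B_x$-module $V$ is
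\[
\Ind_x(V)=\mathcal L_x\otimes_{B_x}V.
\]
The stalk $\MM_x$ of a $\grp$-sheaf of $\OO$-modules is a $B_x$-module via $(a\delta_\gamma)v=a\beta_\gamma(v)$.

\section{Induced modules}\label{s:induced}

Let $T$ be the set of functions on $\grp$ whose support meets every fiber of $\dom$ and every fiber of $\ran$ in a finite set. For $f,g\in T$ the sums in \eqref{eq:conv} are finite. The support of $fg$ consists of products of an arrow in the support of $f$ and one in the support of $g$, so $fg\in T$. Both $(fg)h$ and $f(gh)$ take the value
\[
\sum_{\eta\rho\sigma=\gamma}f(\eta)\,\alpha_\eta(g(\rho))\,\alpha_{\eta\rho}(h(\sigma))
\]
at $\gamma$. Hence $T$ is a ring, with identity $\chi_{\units}$. It contains $R$, because a bisection meets each fiber at most once.

For $F\subseteq\units$, the products $\chi_Ff$ and $f\chi_F$ are the restrictions of $f$ to $\ran\inv(F)$ and to $\dom\inv(F)$, extended by zero. In particular, $e_x=\chi_{\{x\}}$ is an idempotent of $T$, and
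\begin{equation}\label{eq:corner}
\mathcal L_x=Te_x,\qquad B_x=e_xTe_x.
\end{equation}
So the action of $R$ on $\Ind_x(V)$ extends to $T$, and $e_x\Ind_x(V)=e_x\otimes V$. This $B_x$-module is isomorphic to $V$, since $v\mapsto e_x\otimes v$ has the left inverse $k\otimes v\mapsto(e_xk)v$.

Our first lemma says that $R$ and $T$ cannot be told apart on finitely many fibers.

\begin{Lemma}\label{l:finite}
If $F\subseteq\units$ is finite, then $T\chi_F=R\chi_F$ and $\chi_FT=\chi_FR$. In particular, $Te_x=Re_x$ and $e_xT=e_xR$ for every unit $x$. Moreover, for every $B_x$-module $V$,
\begin{alignat}{2}
w\in Rw&=Re_xRw&\qquad&\text{for all } w\in\Ind_x(V),\label{eq:left}\\
e_xJ&=e_xJe_xR&&\text{for all ideals $J$ of $R$.}\label{eq:right}
\end{alignat}
\end{Lemma}

\begin{proof}
The group $T\chi_F$ is generated by the functions $a\delta_\gamma$ with $\dom(\gamma)\in F$. Given one of these, take a compact open bisection $U\ni\gamma$ so small that $\dom(U)\cap F=\{\dom(\gamma)\}$ and that $a$ extends to a continuous section $s$ over $\ran(U)$. Then $a\delta_\gamma=(s\chi_U)\chi_F$. This proves $T\chi_F=R\chi_F$. If instead $\ran(\gamma)\in F$, we arrange that $\ran(U)\cap F=\{\ran(\gamma)\}$ and get $a\delta_\gamma=\chi_F(s\chi_U)$. Thus $\chi_FT=\chi_FR$.

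If $\gamma$ is an arrow from $x$ to $y$, then $e_y=\delta_\gamma e_x\delta_{\gamma\inv}\in Te_xT=Re_xR$. Hence $\chi_F\in Re_xR$ for every finite $F\subseteq\Orb(x)$. An element $w\in\Ind_x(V)$ is a finite sum of tensors $a\delta_\gamma\otimes v$ with $\dom(\gamma)=x$, so $w=\chi_Fw$ for some such $F$. Therefore
\[
w\in Re_xRw\subseteq Tw=T\chi_Fw=R\chi_Fw=Rw.
\]
As $Re_xRw$ is an $R$-submodule, \eqref{eq:left} follows.

Likewise, every $k\in e_xT$ satisfies $k=k\chi_F$ for some finite $F\subseteq\Orb(x)$, and the same computation on the right gives $kR=kRe_xR$. Summing over $k\in e_xJ$ and using $JR=J$, we obtain \eqref{eq:right}.
\end{proof}

If $M$ is an $R$-submodule of a $T$-module, then $e_xM$ is a $B_x$-module, because $B_x\subseteq e_xT=e_xR$. This applies, for instance, to any left ideal of $R$, viewed inside $T$. The next proposition is the only computation of annihilators that we need.

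\begin{Prop}\label{p:ann}
Let $M$ be a unitary $R$-submodule of a $T$-module, let $x\in\units$, and let $N$ be a $B_x$-submodule of $e_xM$. An ideal $J$ of $R$ annihilates $\Ind_x(e_xM/N)$ if and only if $e_xJM\subseteq N$. In particular, for $M=R$,
\begin{equation}\label{eq:key}
J\subseteq\Ann(\Ind_x(e_xR/N))\quad\Longleftrightarrow\quad e_xJ\subseteq N.
\end{equation}
\end{Prop}

\begin{proof}
Put $e=e_x$, $V=eM/N$ and $W=\Ind_x(V)=Re\otimes_{B_x}V$. By \eqref{eq:left} we have $JW\subseteq ReJW$, so $JW=0$ if and only if $eJW=0$. Inside $W$,
\[
eJW=eJRe\otimes V=e\otimes(eJe)V,
\]
and this vanishes exactly when $eJeM\subseteq N$. Finally, $eJeM=eJeRM=eJM$ by \eqref{eq:right}.
\end{proof}

Next we show that membership in a left ideal can be tested one fiber at a time. This elementary fact takes the place of the disintegration theorem.

\begin{Lemma}\label{l:local}
Let $L$ be a left ideal of $R$ and let $f\in R$. If $e_xf\in e_xL$ for all $x\in\units$, then $f\in L$.
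\end{Lemma}

\begin{proof}
We first claim that if $h\in R$ and $e_xh=0$, then $\chi_Ch=0$ for all sufficiently small neighborhoods $C$ of $x$ in $\units$. Write $h=\sum_{i=1}^n s_i\chi_{U_i}$. Each $\ran(U_i)$ is compact, hence closed in $\units$, so $\chi_C$ kills the terms with $x\notin\ran(U_i)$ once $C$ is small. Group the other terms according to the unique arrow $\gamma\in U_i$ with range $x$. For each of the finitely many arrows $\gamma$ that occur, put
\[
U_\gamma=\bigcap_{i\,:\,\gamma\in U_i}U_i,\qquad s_\gamma=\sum_{i\,:\,\gamma\in U_i}s_i|_{\ran(U_\gamma)}.
\]
The set $\ran(U_\gamma)$ is an open neighborhood of $x$, and $s_\gamma(x)=h(\gamma)=0$. So for small $C$ we have $C\subseteq\ran(U_\gamma)$ and $s_\gamma|_C=0$. Since $\ran$ is injective on $U_i$, we then have $U_i\cap\ran\inv(C)=U_\gamma\cap\ran\inv(C)$ whenever $\gamma\in U_i$. On this set the terms in the group of $\gamma$ add up to $s_\gamma\circ\ran=0$, and on the rest of $\ran\inv(C)$ they all vanish. This proves the claim.

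Given $x$, choose $g\in L$ with $e_x(f-g)=0$. By the claim, $\chi_Cf=\chi_Cg\in L$ for some compact open neighborhood $C$ of $x$. The property $\chi_Cf\in L$ passes to compact open subsets of $C$, as $L$ is a left ideal. By compactness, every compact open $D\subseteq\units$ is a finite disjoint union of compact open sets with this property, and so $\chi_Df\in L$. It remains to choose $D$ with $\chi_Df=f$.
\end{proof}

We can now describe all the ideals of $R$.

\begin{Thm}\label{t:ideals}
Every ideal $I$ of $R=\Gamma_c(\grp,\OO)$ satisfies
\[
I=\bigcap_{x\in\units}\Ann(\Ind_x(e_xR/e_xI)),
\]
and every $\grp$-sheaf of $\OO$-modules $\MM$ satisfies
\[
\Ann(\Gamma_c(\grp,\MM))=\bigcap_{x\in\units}\Ann(\Ind_x(\MM_x)).
\]
\end{Thm}

\begin{proof}
In each formula both sides are ideals, so it suffices to check that they contain the same ideals $J$. By \eqref{eq:key}, $J$ lies in the first intersection if and only if $e_xJ\subseteq e_xI$ for all $x$. By Lemma~\ref{l:local}, this is equivalent to $J\subseteq I$.

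For the second formula, note that \eqref{eq:sections} makes $\prod_{y\in\units}\MM_y$ a $T$-module. Indeed, both $f(gm)$ and $(fg)m$ have the value $\sum f(\eta)\alpha_\eta(g(\rho))\beta_{\eta\rho}(m(\dom(\rho)))$ at $y$, where the sum is over composable pairs $(\eta,\rho)$ with $\ran(\eta)=y$. This module contains $M=\Gamma_c(\grp,\MM)$, and $e_x$ acts on it as the projection onto $\MM_x$. Each element of $\MM_x$ extends to a continuous section over a compact open neighborhood of $x$, and then by zero to an element of $M$. Hence $e_xM=\MM_x$ as $B_x$-modules. By Proposition~\ref{p:ann} with $N=0$, the ideal $J$ lies in the second intersection if and only if $e_xJM=0$ for all $x$, that is, if and only if $JM=0$.
\end{proof}

\section{Applications}\label{s:applications}

\subsection{Primitive ideals}

For a primitive ideal one unit is enough, and the inducing module may be replaced by any of its non-zero quotients.

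\begin{Thm}\label{t:primitive}
For every primitive ideal $I$ of $\Gamma_c(\grp,\OO)$ there are a unit $x$ and a non-zero $B_x$-module $V$ such that $I=\Ann(\Ind_x(V'))$ for every non-zero quotient $V'$ of $V$. In particular, $I=\Ann(\Ind_x(V))$.
\end{Thm}

\begin{proof}
A simple module has the form $Rm$, so $I=\Ann(R/L)$ for a maximal left ideal $L$. An ideal $J=JR$ lies in $I$ if and only if it lies in $L$. As $L\neq R$, Lemma~\ref{l:local} provides a unit $x$ with $e_xL\neq e_xR$. Put $V=e_xR/e_xL$. A non-zero quotient of $V$ has the form $e_xR/N$ with $e_xL\subseteq N\subsetneq e_xR$.

Let $J$ be an ideal. If $J\subseteq L$, then $e_xJ\subseteq N$. Otherwise $J+L=R$, so $e_xJ+N=e_xR$ and $e_xJ\not\subseteq N$. By \eqref{eq:key}, the ideals $I$ and $\Ann(\Ind_x(e_xR/N))$ contain the same ideals, and so they are equal.
\end{proof}

\subsection{Simple modules}

To pass from simple $B_x$-modules back to primitive ideals, we use \eqref{eq:left} once more.

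\begin{Thm}\label{t:simple}
For every unit $x$, the functor $\Ind_x$ takes simple $B_x$-modules to simple $\Gamma_c(\grp,\OO)$-modules.
\end{Thm}

\begin{proof}
Let $V$ be simple. Then $\Ind_x(V)$ is non-zero, as it contains $e_x\otimes V\cong V$. Let $0\neq w\in\Ind_x(V)$. By \eqref{eq:left}, the $B_x$-submodule $e_xRw$ of $e_x\otimes V$ is non-zero, so it is all of $e_x\otimes V$. Hence $Rw=Re_xRw=Re_x\otimes V=\Ind_x(V)$.
\end{proof}

A unital ring is \emph{left max} if each of its non-zero modules has a simple quotient. We have arrived at the Effros--Hahn theorem of \cite{CGS}.

\begin{Thm}\label{t:EH}
Let $\OO$ be a $\grp$-sheaf of rings on an ample groupoid $\grp$, and assume that $B_x$ is left max for every unit $x$. An ideal of $\Gamma_c(\grp,\OO)$ is primitive if and only if it equals $\Ann(\Ind_x(V))$ for some unit $x$ and some simple $B_x$-module $V$.
\end{Thm}

\begin{proof}
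Such annihilators are primitive by Theorem~\ref{t:simple}. Conversely, given a primitive ideal, apply Theorem~\ref{t:primitive} and choose the quotient $V'$ to be simple.
\end{proof}

\begin{Rmk}
The hypothesis enters only in the last sentence of the proof. For arbitrary $\grp$ and $\OO$, and a maximal left ideal $L$, the argument shows that $\Ann(R/L)$ is induced from a simple module as soon as one of the modules $e_xR/e_xL$ has a simple quotient. The hypothesis cannot simply be omitted from Theorem~\ref{t:EH}, even for the constant sheaf of a field \cite[Theorem~4.2]{OS}.
\end{Rmk}

\end{document}
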